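\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\na}{\nabla}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\K}{\mathsf{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Rem}{\mathcal{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Hh}{\mathcal{H}}

\title[Uniqueness for Landau--Coulomb without ellipticity]{Uniqueness for the Landau equation with Coulomb interactions under a scale invariant condition on the initial potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove uniqueness for the spatially homogeneous Landau--Coulomb equation when the initial datum is a finite measure whose Newtonian potential varies slowly from one length scale to the next. We assume no smallness, no finite energy or entropy, and no lower bound on the diffusion matrix. For data in $L^p$, $p>3/2$, it is enough to have a moment of order $\frac32\frac{p-1}{p-3/2}$, so finite energy suffices when $p\ge3$. This order is optimal for the bound $f\le C/t$. The theorem also covers singularities of order $|v|^{-2-\beta}$, for small $\beta>0$, with arbitrary angular profile. The proof rests on the inequality $\int_{B_r}f/\lambda\le Cr$, where $\lambda$ is the smallest eigenvalue of the diffusion matrix generated by $f$.
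\end{abstract}

\maketitle

\section{Introduction}

The Landau equation models grazing collisions between charged particles. For a spatially homogeneous plasma with velocity distribution $f(t,v)\ge0$, $v\in\R^3$, it reads
\begin{align}\label{landau}
\partial_tf=\dive\big(A[f]\na f-f\na a[f]\big)=A[f]:D^2f+f^2,
\end{align}
where
$$
A[f]:=\K*f,\qquad \K(z):=\frac{\Pi(z)}{8\pi|z|},\qquad \Pi(z):=\Id-\frac{z\otimes z}{|z|^2},\qquad a[f]:=\tr A[f].
$$
One has $\dive A[f]=\na a[f]$ and $-\Delta a[f]=f$. If $f$ is a solution, so is $\alpha f(\alpha t,\beta v+v_0)$ for all $\alpha,\beta>0$ and $v_0\in\R^3$.

We first recall what is known. Global weak solutions go back to \cite{Vil,Des}. Guillen and Silvestre \cite{GS} proved that the Fisher information decreases, which rules out blow-up. Solutions that are regular for $t>0$ were then constructed in \cite{DGGL,Ji} for data with finite entropy and enough moments. Xu \cite{Xu} obtained an a priori $L^\infty$ bound for positive times in terms of mass, energy and entropy alone.

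Uniqueness is less well understood. Fournier \cite{F} proved it for solutions of finite energy in $L^1(0,T,L^\infty)$. Chern and Gualdani \cite{CG} proved it in $L^\infty(0,T,L^p)$, $p>3/2$, for data in a weighted $L^2$ space with a moment of order $46\frac{p-1}{p-3/2}$. Classes of Prodi--Serrin type were treated in \cite{ABDL,GL,GGL}, and weak-strong uniqueness in \cite{Ta}. The results closest to ours are at the critical exponent. With $\jb v:=(1+|v|^2)^{1/2}$, Gualdani and Sun \cite{GSun} proved uniqueness for $\jb v^5f_{in}\in L^{3/2}$, and He, Ji and Luo \cite{HJL} for $\jb v^5f_{in}$ in a space logarithmically smaller than $H^{-1/2}$. These two works and \cite{CG} rely on the lower bound $A[f]\ge c\jb v^{-3}\Id$, and the weights compensate for its degeneracy.

Here we dispense with that lower bound. Let $f_{in}\ne0$ be a finite nonnegative measure. By a \emph{solution} on $[0,T]$ we mean a narrowly continuous curve of nonnegative measures of constant mass, with $f(0)=f_{in}$, such that
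$$
f\in L^\infty_{loc}\big((0,T],L^p_{loc}(\R^3)\big)\quad\text{for some }p>3/2
$$
and $\partial_tf=D^2:(A[f]f)-2\dive(f\na a[f])$ in the sense of distributions. No bound other than the mass is imposed as $t\to0$ or $|v|\to\infty$. This class contains the one in \cite{CG}. Our hypothesis concerns the potential of the datum at scale $r$,
$$
U(x,r):=\int_{\R^3}\frac{df_{in}(w)}{r+|x-w|}.
$$

\begin{theo}\label{main}
Let $\Phi:[1,\infty)\to[1,\infty)$ be nondecreasing, with $\log\Phi(s)=o(\log s)$ as $s\to\infty$. There is $\eta>0$, depending only on $\Phi$, with the following property. Suppose that for some $r_0>0$
\begin{align}\label{H}
U(x,r)\le\Phi\Big(\frac Rr\Big)\Big(\frac Rr\Big)^{\eta}\,U(x,R)\qquad\text{for all }x\in\R^3,\quad0<r\le R\le r_0\jb x .
\end{align}
Then, for every $T>0$, equation \eqref{landau} has at most one solution on $[0,T]$ with datum $f_{in}$, and this solution satisfies $f\le C/t$.
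\end{theo}

Up to the value of $r_0$, condition \eqref{H} is invariant under the symmetries above. It is preserved by superposition, and it allows data supported on a line, for which $A[f_{in}]$ is degenerate.

\begin{cor}\label{cor}
The conclusion of Theorem \ref{main} holds in each of the following cases.
\begin{enumerate}
\item[(i)] $f_{in}\in L^p$ with $3/2<p<\infty$, and $\int f_{in}\jb v^{q_p}dv<\infty$, where
$$
q_p:=\frac32\,\frac{p-1}{p-3/2}.
$$
Since $q_3=2$, this covers every datum with finite mass and energy that is in $L^3$, in particular every one with finite Fisher information.
\item[(ii)] $\sup_{x,r}r^{-1}\int_{B_r(x)}\jb v\,df_{in}<\infty$. This covers all $f_{in}\in L^1$ with $\jb vf_{in}\in L^{3/2,\infty}$.
\item[(iii)] $f_{in}=\mu*\big(|v|^{-2-\beta}F(v/|v|)\mathbf 1_{B_1}\big)$, where $F$ is any finite nonnegative measure on $\mathbb S^2$, $\mu$ is any compactly supported finite nonnegative measure, and $0\le\beta\le\beta_0$ for a universal $\beta_0>0$.
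\end{enumerate}
\end{cor}

The data in (iii) need not belong to $L^p$ for any $p\ge3/(2+\beta)$, an exponent below $3/2$. The order $q_p$ in (i) is optimal in the following sense.

\begin{prop}\label{sharp}
Let $3/2<p<\infty$ and $0\le q<q_p$. There is $f_{in}\in L^p$ with a finite moment of order $q$ such that, for every $T>0$, every solution has $\sup_{0<t\le T}t\|f(t)\|_{L^\infty}=\infty$ and $f\notin L^1(0,T,L^\infty)$.
\end{prop}

We do not settle the full uniqueness problem. Every measure satisfies \eqref{H} with $\eta=1$, while our $\eta$ is small and not explicit. We do not decide uniqueness for all $L^p$ data with $p<3/2$, nor for the data of Proposition \ref{sharp}.

The proof of Theorem \ref{main} has three parts. The first is a local bound on the Fisher information, in which distant particles provide diffusion in two directions and the inequality $\int_{B_r}f/\lambda\le Cr$ provides the third. It builds on \cite{GS} and on the Riccati inequalities of \cite{Ji,Xu}. Two ideas in this part have counterparts in \cite{Xu}: comparing a weight with one that is constant on collision spheres, and using self-interaction to recover the degenerate direction. The second part shows that the growth rate of the difference of two solutions is at most $C/t$, and is a small multiple of $1/t$ outside a sparse set of places and scales. The third part absorbs that set into a time-dependent weight for the $\dot H^{-2}$ norm. Negative Sobolev norms were used for uniqueness in \cite{HJL,GSun}.

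Section \ref{known} collects standard facts, and Section \ref{eigen} proves the inequality for the smallest eigenvalue. Section \ref{apriori} contains the a priori estimates and the proof of Proposition \ref{sharp}. The weight is built in Section \ref{weight}. Theorem \ref{main} and Corollary \ref{cor} are proved in Section \ref{contraction}.

\section{Well-known results}\label{known}

We write $z=v-w$, $n=z/|z|$ and $g_*=g(w)$. The notation $X\approx Y$ means $cX\le Y\le CX$. We set
$$
U_k[\mu](x,r):=\int\frac{d\mu(w)}{(r+|x-w|)^k},\qquad U_k:=U_k[f_{in}],
$$
so that $U=U_1$. The mass of $f_{in}$ is denoted by $M$.

The first lemma is the $\Gamma_2$ inequality of \cite{GS}. It appears there with $\int F|\na\log F|^2$ added to both sides, and hence with the constant $19/4$.

\begin{lemma}\label{gamma2}
If $F$ is smooth, positive and even on $\mathbb S^2$, then, with covariant derivatives,
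$$
\int_{\mathbb S^2}F|\na^2\log F|^2\ge\frac{15}4\int_{\mathbb S^2}F|\na\log F|^2 .
$$
\end{lemma}

A weight is in $A_1$ if its average on every ball is at most a fixed multiple of its infimum there. For $0\le\alpha<3$, the weights $(r+|\cdot-y|)^{-\alpha}$ are in $A_1$ uniformly in $r$ and $y$. Sums and integrals of $A_1$ weights with a common constant have the same constant.

\begin{lemma}[\cite{CF}]\label{riesz}
If $W\in A_1$, the Riesz transforms are bounded on $L^2(W\,dv)$, with a norm that depends only on the $A_1$ constant.
\end{lemma}

\begin{lemma}\label{troisi}
If $\psi$ is Lipschitz with support in $B_1$ and $|w|\ge2$, then
$$
\|\psi\|_{L^3}^3\le C\|\Pi(\cdot-w)\na\psi\|_{L^2}^2\|\na\psi\|_{L^1}.
$$
\end{lemma}
\begin{proof}
Let $w=-|w|e_3$. The coordinates $y_i=|w|v_i/(|w|+v_3)$, $i=1,2$, and $y_3=|v-w|-|w|$ are uniformly bi-Lipschitz on $B_1$. The fields $\partial_{y_1},\partial_{y_2}$ are tangent to the spheres centered at $w$. In these coordinates apply the anisotropic Sobolev inequality $\|\psi\|_{L^3}^3\le C\|\partial_1\psi\|_{L^2}\|\partial_2\psi\|_{L^2}\|\partial_3\psi\|_{L^1}$ of \cite{Tr}.
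\end{proof}

\begin{lemma}\label{smooth}
Every solution is positive and smooth in $v$ on $(0,T]\times\R^3$, and its $v$-derivatives of all orders are $C^1$ in time.
\end{lemma}
\begin{proof}
We work on compact subsets of $(0,T]\times\R^3$ and may assume $p<3$. By tightness and the local $L^p$ bound, a fixed amount of mass lies in a fixed ball and outside any sufficiently thin tube. Hence $A=A[f]$ is locally uniformly elliptic. Moreover $\na A\in L^\infty_tL^{p^*}_{loc}$ with $p^*=3p/(3-p)>3$, so $A$ is $C^\alpha$ in $v$ with $\alpha=1-3/p^*$.

Test the equation with a cut-off times the backward Gaussian kernel for the frozen coefficients $A(s,x)$. For a.e. $(t,x)$ this gives
$$
f(t,x)\le C+C\int_{t_0}^t\!\int_B\frac{e^{-c|x-v|^2/(t-s)}}{(t-s)^{3/2}}\Big((t-s)^{\frac\alpha2-1}+(t-s)^{-\frac12}|\na a|\Big)f(s,v)\,dv\,ds .
$$
By Young's inequality, a local $L^\infty_tL^{p_1}$ bound improves to $L^\infty_tL^{p_2}$ whenever $1/p_1-1/p_2<\alpha/3$. So $f$ is locally bounded. Then $A$ is locally Lipschitz in $v$, and Friedrichs' lemma gives $f\in L^2_tH^1_{loc}$. The interior De Giorgi--Nash and Schauder estimates, iterated, give the regularity. Positivity follows from the strong maximum principle.
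\end{proof}

\section{An inequality for the smallest eigenvalue}\label{eigen}

In this section $f$ is a positive, integrable $C^1$ function on $\R^3$. We denote by $\lambda(v)>0$ the smallest eigenvalue of $A[f](v)$, and by $e(v)$ a measurable choice of a corresponding unit eigenvector. Thus
\begin{align}\label{lam}
\lambda(v)=\frac1{8\pi}\int f_*\frac{|z\times e(v)|^2}{|z|^3}\,dw .
\end{align}

\begin{theo}\label{key}
There is a universal constant $C$ such that, for every ball $B$ of radius $r$,
$$
\int_B\frac f\lambda\,dv\le Cr .
$$
\end{theo}
\begin{proof}
We may take $B$ centered at the origin. Let $\mathcal G=\int_Bf/\lambda<\infty$ and $X=\mathbf 1_Bfe/\lambda$. Some coordinate satisfies $\int|X_j|\ge\mathcal G/3$. We choose the sign of $e(v)$ so that $X_j\ge0$, and then $|\int X|\ge\mathcal G/3$. Consider
$$
\mathcal Q:=\iint\K(z)X(v)\cdot X(w)\,dv\,dw=\frac1{(2\pi)^3}\int\frac{|k\cdot\widehat X(k)|^2}{|k|^4}\,dk .
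$$
We have $|\widehat X(k)-\widehat X(0)|\le r|k|\mathcal G$. Hence $|k\cdot\widehat X(k)|\ge|k|\mathcal G/12$ whenever $|k|\le1/(12r)$ and $k$ makes an angle at most $\pi/3$ with $\widehat X(0)$. This gives $\mathcal Q\ge c\,\mathcal G^2/r$.

On the other hand $\K(z)$ is a nonnegative matrix, so Cauchy--Schwarz and the symmetry in $v,w$ give
$$
\mathcal Q\le\int_B\int_Bff_*\frac{\K(z)e(v)\cdot e(v)}{\lambda(v)^2}\,dw\,dv\le\int_Bf\,\frac{A[f]e\cdot e}{\lambda^2}\,dv=\mathcal G .
$$
The two bounds yield $\mathcal G\le Cr$.
\end{proof}

The last symmetrization is the one behind the nonlocal inequality of \cite{GKS}. We also need a pointwise Hardy inequality.

\begin{lemma}\label{hardy}
For $v\in\R^3$, $d>0$ and $j=1,2$,
$$
\Big(\int_{|z|\le d}\frac{f_*}{|z|^j}\,dw\Big)^2\le C\lambda(v)\int_{|z|\le2d}f_*\big(|\na\log f_*|^2+d^{-2}\big)|z|^{3-2j}\,dw .
$$
\end{lemma}
\begin{proof}
Let $z'$ be the component of $z$ orthogonal to $e(v)$, and $\tau=|z'|^2/|z|^2$. The field $|z|^{-j}(z'+\tau z)$ has modulus at most $2|z'||z|^{-j}$. Its divergence is $|z|^{-j}(2+(3-2j)\tau)\ge|z|^{-j}$. Hence $\int\varphi|z|^{-j}\le2\int|\na\varphi||z'||z|^{-j}$ for compactly supported $\varphi\ge0$. Take $\varphi$ equal to $f_*$ times a cut-off between the radii $d$ and $2d$, and use Cauchy--Schwarz and \eqref{lam}.
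\end{proof}

\section{Higher integrability and pointwise estimates}\label{apriori}

Let $f$ be a solution. We set $u=\log f$, $S=D^2u$, $F=ff_*$, $\Pi=\Pi(z)$ and
$$
\xi:=\frac{\na u-\na u_*}{|z|}=\xi_nn+\xi_\perp,\qquad \xi_\perp:=\Pi\xi,\qquad E:=\Pi S\Pi-\xi_n\Pi,\qquad b:=\Pi Sn .
$$
Since $8\pi|z|^2\partial_i\K_{jk}=-(n_i\Pi_{jk}+n_j\Pi_{ik}+n_k\Pi_{ij})$, we have
$$
D_v\big[\K(z)(\na u-\na u_*)\big]=\frac{G}{8\pi|z|},\qquad G:=E+(b-\xi_\perp)\otimes n-n\otimes\xi_\perp .
$$
Consequently
\begin{align}\label{Galg}
|G|^2=|E|^2+|b-\xi_\perp|^2+|\xi_\perp|^2,\qquad G:S=|E|^2+\xi_n\tr E+|b|^2-2b\cdot\xi_\perp .
\end{align}
The next lemma is the computation of \cite{GS}, written in a form that can be localized.

\begin{lemma}\label{gs}
Let $\beta\ge0$ be a compactly supported function of $\bar v=(v+w)/2$ and $r=|z|/2$ that is Lipschitz in $r$. Then
$$
\iint\beta F\frac{G:S}{|z|}\ge\frac15\iint\beta F\frac{|G|^2}{|z|}-C\iint|\partial_r\beta|F|\xi_\perp|^2 .
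$$
\end{lemma}
\begin{proof}
Write $v=\bar v+rn$ and $w=\bar v-rn$, so that $|z|^{-1}dv\,dw=4r\,dr\,dn\,d\bar v$. Let $[\,\cdot\,]$ denote integration against $\beta F|z|^{-1}dv\,dw$. Define $\bar E,\bar b$ like $E,b$, with $(S+S_*)/2$ in place of $S$. Differentiating in $n\in\mathbb S^2$ and in $r$, we find
$$
\na_n\log F=2r^2\xi_\perp,\qquad\na_n^2\log F=2r^2\bar E,\qquad\na_n\xi_n=\xi_\perp+\bar b,
$$
$$
\partial_r\big(r^2F|\xi_\perp|^2\big)=rF\big(2r^2\xi_n|\xi_\perp|^2+2\bar b\cdot\xi_\perp\big).
$$
We integrate by parts on the sphere, and then in $r$:
$$
[\xi_n\tr\bar E]=-\big[|\xi_\perp|^2+\bar b\cdot\xi_\perp+2r^2\xi_n|\xi_\perp|^2\big]=\big[\bar b\cdot\xi_\perp-|\xi_\perp|^2\big]+\frac12\iint\partial_r\beta\,F|\xi_\perp|^2 .
$$
The bars can be removed by the symmetry $v\leftrightarrow w$. Up to the last integral, \eqref{Galg} therefore gives
$$
[G:S]=\big[|E|^2+|b|^2-b\cdot\xi_\perp-|\xi_\perp|^2\big].
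$$
Since $F$ is even in $n$, Lemma \ref{gamma2} gives $[|E|^2]\ge[|\bar E|^2]\ge\frac{15}4[|\xi_\perp|^2]$. The right-hand side above is thus at least $[\frac15|E|^2+\frac12|b|^2+\frac32|\xi_\perp|^2]\ge\frac15[|G|^2]$.
\end{proof}

In the following local estimate, only the trace of the diffusion matrix is bounded from below.

\begin{theo}\label{fisher}
Let $f$ be a solution, $t\in(0,T]$, $x\in\R^3$, $r,\mathsf U>0$ and $K_1\ge1$. Suppose that, for all $s\in[t/2,t]$ and $v\in B_r(x)$,
\begin{align}\label{fishyp}
U_1[f(s)](x,r)\le\mathsf U,\qquad\int_{|z|\ge r/K_1}\frac{f(s,w)}{|z|}\,dw\ge\frac{\mathsf U}{K_1}.
\end{align}
Then, with $C$ depending only on $K_1$,
$$
\|f(t)\|_{L^3(B_{r/2}(x))}\le C\Big(\frac{\mathsf U}r+\frac rt\Big),\qquad a[f](t,x)\le C\Big(\mathsf U+r\sqrt{\mathsf U/t}\Big).
$$
\end{theo}

\begin{proof}
The second bound follows from the first, because
$$
a[f](x)\le C\mathsf U+C\|f\|_{L^1(B_{r/2}(x))}^{1/2}\|f\|_{L^3(B_{r/2}(x))}^{1/2}.
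$$
By scaling we take $x=0$ and $r=\mathsf U=1$. Let $\zeta=(1-|v|^2)_+$, $\omega=\zeta^{24}$ and
$$
I:=\int\omega f|\na u|^2,\qquad Z:=\int\zeta^{12}f|\na u|^2\ge I .
$$
We will show that $I'\le-cI^2+C$ on $[t/2,t]$. Then $I(t)\le C(1+1/t)$, and the Sobolev inequality for $\zeta^{12}\sqrt f$ finishes the proof.

\smallskip
\emph{Step 1: near and far pairs.} Write $\partial_tf=\dive(fJ)$ with $J=A\na u-\na a$. Using $\partial_tu=\dive J+J\cdot\na u$ and integrating by parts, we get
$$
I'=-2\int\omega f\,DJ:S-2\int f\,\na\omega\cdot DJ\,\na u-\int f|\na u|^2J\cdot\na\omega=:T_1+T_2+T_3 .
$$
Let $\delta\le\min(1/K_1,1/100)$, to be chosen later. Constants that depend on $\delta$ are written $C_\delta$. Let $\chi=\chi_0\big(|z|/(\delta\zeta(\bar v)^2)\big)$, where $0\le\chi_0\le1$ is smooth, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty]$. Put $d=\delta\zeta(v)^2$. For $v\in B_1$ we have $\chi=1$ if $|z|\le d/4$, $\chi=0$ if $|z|\ge\min(2d,\delta)$, and $|\na\chi|\le C/d$. When $|z|\le4d$, the values of $\zeta$ at $v$, $w$ and $\bar v$ agree up to a factor $1+O(\delta)$. Define
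$$
J^{\rm n}:=\frac1{8\pi}\int\chi f_*\xi_\perp\,dw,\qquad P^{\rm n}:=\int\chi f_*\frac G{8\pi|z|}\,dw,\qquad J^{\rm f}:=J-J^{\rm n},\qquad P^{\rm f}:=DJ-P^{\rm n},
$$
and split $T_i=T_i^{\rm n}+T_i^{\rm f}$ accordingly. The dissipation is
$$
\D:=\int\omega f(\mathfrak d^{\rm n}+\mathfrak d^{\rm f}),\qquad\mathfrak d^{\rm n}:=\int\chi f_*\frac{|G|^2}{8\pi|z|}\,dw,\qquad\mathfrak d^{\rm f}:=\int(1-\chi)f_*\frac{|\Pi S|^2}{8\pi|z|}\,dw .
$$
We denote by $\Rem$ any quantity bounded by $C_\delta(1+Z)^{3/2}$. Cauchy--Schwarz and the classical Hardy inequality for $\zeta^6\sqrt f$ give $\sup_y\int\zeta^6f/|v-y|\,dv\le C(1+Z)^{1/2}$. Hence
\begin{align}\label{rem}
\iint_{|z|\le4d}\zeta^{18}F\,\frac{1+|\na u|^2+|\na u_*|^2}{|z|}=\Rem .
\end{align}

\smallskip
\emph{Step 2: coercivity.} Let $\lambda_1=\min(1,\lambda)$. We claim that
\begin{align}\label{coer}
\lambda_1|S|^2\le C(\mathfrak d^{\rm n}+\mathfrak d^{\rm f})\ \text{ in }B_1,\qquad\int\zeta^{12}f|S|\le C\D^{1/2},\qquad Z^2\le C(\D+1).
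\end{align}
Let $S^0$ be the traceless part of $S$. Decompose it orthogonally as $S^0=S'+\alpha(n\otimes n-\frac13\Id)$, so that $|\alpha|\le\sqrt{3/2}\,|S^0|$. The matrix $S'$ is built from $b$ and from the traceless part of $\Pi S\Pi$ on $n^\perp$. Therefore $|S'|\le C\min(|G|,|\Pi S|)$.

Let $e'$ be a unit eigenvector of $S^0$ whose eigenvalue $\mu$ has the largest modulus, so $|\mu|\ge|S^0|/\sqrt3$. Then $(\mu+\alpha/3)\Pi e'=\Pi S'e'$, which gives $|S^0||\Pi e'|\le6|S'|$. Since $e'$ does not depend on $w$, integration in $w$ yields
$$
\lambda|S^0|^2\le(Ae'\cdot e')|S^0|^2\le C(\mathfrak d^{\rm n}+\mathfrak d^{\rm f}).
$$
We also have $|S|\le C(|S^0|+|\Pi S|)$ for every $n$, so \eqref{fishyp} gives $|S|^2\le C(|S^0|^2+\mathfrak d^{\rm f})$. This proves the first bound in \eqref{coer}. The second follows by Cauchy--Schwarz, because $\int_{B_1}f/\lambda_1\le C$ by Theorem \ref{key}. The third follows from $Z=-\int\zeta^{12}f\Delta u+\int f\Delta\zeta^{12}$.

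\smallskip
\emph{Step 3: far pairs.} Let $A^{\rm f}=\int(1-\chi)f_*\K\,dw$. We integrate by parts in $w$ in the terms that contain $\na f_*$, and use $\int_{|z|\ge d/4}f_*|z|^{-j}\le Cd^{-j}$ for $j=1,2,3$. This gives
$$
J^{\rm f}=A^{\rm f}\na u+O(d^{-2}),\qquad P^{\rm f}_{ji}=(A^{\rm f}S)_{ji}+\int(1-\chi)f_*\,\partial_i\K_{jk}\,dw\;\partial_ku+O(d^{-3}).
$$
Moreover $|A^{\rm f}|\le C/d$, $|\na A^{\rm f}|\le C/d^2$, $A^{\rm f}S:S=\mathfrak d^{\rm f}$, $|A^{\rm f}S|^2\le C\mathfrak d^{\rm f}/d$, and $|\partial_i\K_{jk}S_{ij}|\le C|\Pi S|/|z|^2$. In $T_3^{\rm f}$ we write
$$
-\int|\na u|^2A^{\rm f}\na f\cdot\na\omega=\int f\dive\big(|\na u|^2A^{\rm f}\na\omega\big).
$$
Collecting terms and using \eqref{coer}, we obtain
\begin{align*}
T_1^{\rm f}+T_2^{\rm f}+T_3^{\rm f}&\le-2\int\omega f\mathfrak d^{\rm f}+C_\delta\int f\Big(\zeta^{21}\sqrt{\mathfrak d^{\rm f}}\,|\na u|+\zeta^{18}|S|+\zeta^{17}(1+|\na u|^2)\Big)\\
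&\le-\int\omega f\mathfrak d^{\rm f}+\delta\D+\Rem .
\end{align*}

\smallskip
\emph{Step 4: near pairs.} In $T_1^{\rm n}$ we replace $\omega(v)$ by $\omega(\bar v)$ and apply Lemma \ref{gs} with $\beta=\omega(\bar v)\chi$. The term with $\partial_r\beta$ is $\Rem$ by \eqref{rem}. We have $|\omega(v)-\omega(\bar v)|\le C\zeta^{23}|z|$ and, by \eqref{Galg}, $|G:S|\le C|G|(|G|+|\xi|)$. So the error made in the replacement, together with $T_2^{\rm n}$, is at most
$$
C\iint\chi\zeta^{23}F|G|\Big(|G|+\frac{|\na u|+|\na u_*|}{|z|}\Big)\le C\delta\D+\Rem .
$$
For small $\delta$ we conclude that $T_1^{\rm n}+T_2^{\rm n}\le-\frac13\int\omega f\mathfrak d^{\rm n}+C\delta\D+\Rem$.

In the last term we use $f|\na u|^2=\na f\cdot\na u$ and integrate by parts:
$$
T_3^{\rm n}=\int f\Delta u\;J^{\rm n}\cdot\na\omega+\int f\,\na u\cdot\na(J^{\rm n}\cdot\na\omega).
$$
Since $DJ^{\rm n}=P^{\rm n}+O(\int|\na\chi|f_*|\xi|\,dw)$, the second integral is at most $C\delta\D+\Rem$, by \eqref{rem} and the bound for $T_2^{\rm n}$. By \eqref{coer} the first integral is at most
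\begin{align}\label{last}
C\D^{1/2}\Big(\int\zeta^{22}f\frac{|J^{\rm n}|^2}{\lambda_1}\Big)^{1/2}.
\end{align}
Where $\lambda\ge1$ we use $|J^{\rm n}|^2\le Cd\,\mathfrak d^{\rm n}$, which is Cauchy--Schwarz. Where $\lambda<1$ we integrate by parts in $w$ to get
$$
|J^{\rm n}|\le C\int_{|z|\le2d}f_*\Big(\frac{|\na u|}{|z|}+\frac1{|z|^2}\Big)dw ,
$$
and Lemma \ref{hardy} gives
$$
\frac{|J^{\rm n}|^2}\lambda\le C\int_{|z|\le4d}f_*\big(|\na u_*|^2+d^{-2}\big)\Big(d\,|\na u|^2+\frac1{|z|}\Big)dw .
$$
Hence $\int\zeta^{22}f|J^{\rm n}|^2/\lambda_1\le C\delta(\D+Z^2)+\Rem\le C\delta\D+\Rem$. It follows that \eqref{last} is at most $C\sqrt\delta\,\D+\Rem$.

Altogether $I'\le-(\frac13-C\sqrt\delta)\D+C_\delta(1+Z)^{3/2}$. We fix $\delta$ small and use \eqref{coer} to get $I'\le-cZ^2+C\le-cI^2+C$.
\end{proof}

We now introduce the length scale of the problem. Let $\ell=\ell(t,x)$ be the unique positive root of the first equation below, and let $\kappa$ be given by the second:
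$$
\ell^2=t\,U(x,\ell),\qquad\kappa(t,x):=t\,U_3(x,\ell)\in(0,1].
$$
The number $\kappa$ measures the share of the potential at $x$ that comes from distances of order $\ell$.

The function $U(x,r)$ decreases in $r$, while $rU(x,r)\le M$ increases. Also $U(y,r)\le(1+|x-y|/r)U(x,r)$. It follows that $\ell\le(Mt)^{1/3}$ and, for $s\le t$,
\begin{align}\label{ell}
\Big(\frac st\Big)^{1/2}\le\frac{\ell(s,x)}{\ell(t,x)}\le\Big(\frac st\Big)^{1/3},\qquad\ell(t,y)^2\le\ell(t,x)\big(\ell(t,x)+|x-y|\big).
\end{align}
In particular $\ell$ is $\frac12$-Lipschitz in $x$. With constants depending only on $D$, we also have
\begin{align}\label{comp}
\ell(t',y)\approx\ell(t,x),\quad\kappa(t',y)\approx\kappa(t,x)\qquad\text{if }\tfrac18\le t'/t\le8,\quad|x-y|\le D\ell(t,x).
\end{align}

A second length $\rho$ measures how far the mass of a given solution may have moved.

\begin{lemma}\label{mass}
Let $f$ be a solution whose datum is not a point mass. Then there is a smallest $\rho=\rho(t,x)>0$ such that
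\begin{align}\label{rho}
\int_0^t\sup_v\frac{a[f](s,v)}{(\rho+|v-x|)^2}\,ds\le1,
\end{align}
and equality holds for it. The function $\rho$ is nondecreasing in $t$ and $1$-Lipschitz in $x$. It satisfies $\rho\le C_f(t\jb x)^{1/4}$, where $C_f$ depends on $f$ and $T$. With constants depending only on $k\ge1$,
\begin{align}\label{masscomp}
U_k[f(s)](x,r)\approx U_k(x,r)\qquad\text{for }s\le t,\quad r\ge\rho(t,x).
\end{align}
\end{lemma}
\begin{proof}
The family $\{f(t)\}_{0\le t\le T}$ is narrowly compact and contains no point mass. So there are $R,c>0$ such that $f(t)$ gives mass at least $c$ to $B_R\setminus B_c(v)$, for all $t$ and $v$. Thus \eqref{fishyp} holds with $r=\jb x/2$, $\mathsf U=M/r$ and some $K_1$ that depends on $f$. Theorem \ref{fisher} gives $a[f](t,x)\le C_f(\jb x/t)^{1/2}$. This and the definition \eqref{rho} yield the stated properties of $\rho$.

For a test function $\phi$ we have
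\begin{align}\label{weak}
\frac d{dt}\int f\phi=\iint ff_*\Big(\tfrac12\K(z):(D^2\phi+D^2\phi_*)+\dive\K(z)\cdot(\na\phi-\na\phi_*)\Big).
\end{align}
Take $\phi=(r^2+|v-x|^2)^{-k/2}$, which is admissible by the bound on $a[f]$, and let $\vartheta=\phi/(r+|v-x|)^2$. Then $|D^2\phi|\le C\vartheta$ and $|\na\phi-\na\phi_*|\le C|z|(\vartheta+\vartheta_*)$. The second bound is seen by treating separately the cases in which $|z|$ is smaller or larger than half of $r+\max(|v-x|,|w-x|)$. Hence $|\frac d{dt}\int f\phi|\le C\int f\,a[f]\,\vartheta$, and Gronwall's lemma with \eqref{rho} proves \eqref{masscomp}.
\end{proof}

From now on we assume \eqref{H} with $\eta\le1/4$. Then $f_{in}$ is not a point mass and, with $K:=\sup_s\Phi(s)s^{-1/4}$,
\begin{align}\label{H2}
U(x,r)\le K(R/r)^{1/2}U(x,R)\qquad\text{for }0<r\le R\le r_0\jb x .
\end{align}

\begin{prop}\label{pointwise}
Let $f$ be a solution. There are a universal $\gamma>0$ and a time $T_0\in(0,T]$ such that $\ell(T_0,x)\le r_0\jb x$ and, on $(0,T]\times\R^3$,
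\begin{align}\label{bounds}
a[f]\le C\frac{\ell^2}t,\qquad|\na A[f]|\le C\frac\ell t,\qquad f+|D^2A[f]|\le C\frac{\kappa^\gamma}t .
\end{align}
For $t\le T_0$ the constant $C$ depends only on $K$. For later times it may also depend on $f$ and $T$.
\end{prop}

\begin{proof}
All constants in this proof follow the convention of the statement.

\smallskip
\emph{Step 1: distant mass.} Let $r=2(\rho+\ell)(t,x)$. We claim that
\begin{align}\label{far}
\int_{|w-x|\ge2r}\frac{f(s,w)}{|x-w|}\,dw\ge c\,U(x,r)\qquad\text{for }t/4\le s\le t .
\end{align}
If $\Lambda\ge1$ and $\Lambda r\le r_0\jb x$, then by \eqref{masscomp} and \eqref{H2} the left-hand side is at least
$$
U_1[f(s)](x,\Lambda r)-\frac1{\Lambda r}\int_{B_{2r}(x)}f(s)\ge\Big(\frac c{K\Lambda^{1/2}}-\frac C\Lambda\Big)U(x,r),
$$
with universal $c$ and $C$. We fix $\Lambda=\Lambda(K)$ large. By Lemma \ref{mass} there are $T_0$ and $R_0$ such that $\Lambda r\le r_0\jb x$ whenever $t\le T_0$ or $|x|\ge R_0$. The remaining points $(t,x)$ lie in a compact set, on which \eqref{far} follows from the continuity and positivity of $f$.

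\smallskip
\emph{Step 2: $\rho\le C\ell$.} By \eqref{masscomp} and \eqref{far}, Theorem \ref{fisher} applies with $\mathsf U=CU(x,r)\le C\ell^2/t$. So, at every point,
\begin{align}\label{arho}
a[f]\le C\ell(\ell+\rho)/t .
\end{align}
Fix $(t,x)$ and suppose $\rho\ge\ell$ there. Let $s\le t$ and $d=|v-x|$. Then $\rho(s,v)\le\rho+d$, and $\ell(s,v)\le(s/t)^{1/3}\sqrt{\ell(\rho+d)}$ by \eqref{ell}. Inserting \eqref{arho} in the equality \eqref{rho}, we find
$$
1\le C\sqrt{\frac\ell\rho}\int_0^t\Big(\frac st\Big)^{1/3}\frac{ds}s .
$$
Hence $\rho\le C\ell$, and \eqref{arho} gives the first bound in \eqref{bounds}.

\smallskip
\emph{Step 3: a local maximum principle.} Fix $(t,x)$, write $\kappa=\kappa(t,x)$, and replace $f$ by $tf(ts,x+\ell v)$. By Steps 1 and 2, \eqref{masscomp} and Theorem \ref{fisher}, for $s\in[\frac12,1]$ we have
\begin{align}\label{cell}
\sup_{B_1}a+\|f\|_{L^3(B_1)}+\int\frac f{1+|w|}\le C,\qquad\int_{|w|\ge2}\frac f{|w|}\ge c,\qquad\int\frac f{(1+|w|)^3}\approx\kappa .
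\end{align}
Let $\mathcal C=[\frac12,1]\times B_1$, $\mathcal C'=[\frac34,1]\times B_{1/2}$ and $0<k\le1$. Let $\varphi\ge0$ be a Lipschitz function with $\partial_s\varphi\le A:D^2\varphi+f\varphi$ weakly in $\mathcal C$, and with $\na\varphi=0$ a.e. on $\{f\le k\}$. We claim that, for a universal $N$,
\begin{align}\label{moser}
\sup_{\mathcal C'}\varphi\le Ck^{-N}\|\varphi\|_{L^2(\mathcal C)}.
\end{align}

Let $\phi=\varphi^m$ with $m\ge1$. For a cut-off $\theta$ supported in $B_1$ and in a ball of radius $d\le1$, put
$$
\mathcal E(\theta)=\int\theta^2A\na\phi\cdot\na\phi+|\na\theta|^2\phi^2 .
$$
By Theorem \ref{key}, the integral of $1/\lambda$ over the part of that ball where $f>k$ is at most $Cd/k$. So $\|\na(\theta\phi)\|_{L^1}^2\le C(d/k)\mathcal E(\theta)$. By the lower bound in \eqref{cell}, there is a point $w$ with $|w|\ge2$ and $\|\Pi(\cdot-w)\na(\theta\phi)\|_{L^2}^2\le C\mathcal E(\theta)$. Lemma \ref{troisi} now gives
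\begin{align}\label{sob}
\|\theta\phi\|_{L^3}^2\le C(d/k)^{1/3}\mathcal E(\theta).
\end{align}

Next let $\theta$ be any cut-off in $B_1$. We test $\partial_s\phi\le A:D^2\phi+mf\phi$ with $\theta^2\phi$, and use $\dive\dive A=-f\le0$ and $|A|\le C$:
$$
\frac d{ds}\int\theta^2\phi^2+\mathcal E(\theta)\le2m\int f\theta^2\phi^2+C\|\theta\|_{C^2}^2\int_{\operatorname{supp}\theta}\phi^2 .
$$
Take a partition of unity $\sum\theta_j^2=1$ at scale $d$. By \eqref{sob} and the $L^3$ bound on $f$,
$$
m\int f\theta^2\phi^2\le Cm\sum_j\|\theta_j\theta\phi\|_{L^3}^2\le Cm(d/k)^{1/3}\Big(\mathcal E(\theta)+d^{-2}\int\theta^2\phi^2\Big).
$$
We choose $d=ck/m^3$ to absorb $\mathcal E(\theta)$, and use \eqref{sob} once more with $d=1$:
$$
\frac d{ds}\int\theta^2\phi^2+ck^{1/3}\|\theta\phi\|_{L^3}^2\le Cm^6k^{-2}\|\theta\|_{C^2}^2\int_{\operatorname{supp}\theta}\phi^2 .
$$
Since $L^\infty_sL^2_v\cap L^2_sL^3_v\subset L^{8/3}_{s,v}$, Moser's iteration with $m=(4/3)^j$ proves \eqref{moser}.

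\smallskip
\emph{Step 4: pointwise bounds.} Applying \eqref{moser} to $\max(f,1)$, with $k=1$, gives $f(1,0)\le C$. As $(t,x)$ was arbitrary, the original solution is bounded by $C/t$. So the rescaled one satisfies $f\le C_0$ on $[\frac12,1]\times\R^3$. With \eqref{cell} this gives $|\na A|\le C$ in $\mathcal C$, which is the second bound in \eqref{bounds}.

Now apply \eqref{moser} to $(e^{-C_0s}f-k)_+$. We get $f\le C(k+k^{-N}\kappa^{1/2})$ in $\mathcal C'$. Choosing $k$ to be a small power of $\kappa$ gives $f\le C\kappa^{2\gamma}$ in $\mathcal C'$, for a universal $\gamma\in(0,\frac12]$.

Since $f\le C_0$, a tube of radius $\varepsilon$ around any line contributes at most $C\varepsilon^2$ to the last integral in \eqref{cell}. With $\varepsilon^2=c\kappa$, formula \eqref{lam} gives $\lambda\ge\lambda_0:=c\kappa^2$ in $\mathcal C$.

We bound $\na f$ by Bernstein's method. Let $\mathcal L=\partial_s-A:D^2$, and let $\theta(s,v)$ be a cut-off that equals $1$ on $\mathcal C'$ and vanishes near the parabolic boundary of $\mathcal C$. Then
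$$
\mathcal L(\theta^2|\na f|^2)\le C\lambda_0^{-1}|\na f|^2,\qquad\mathcal L(f^2)\le C-2\lambda_0|\na f|^2 .
$$
The maximum principle for $\theta^2|\na f|^2+C\lambda_0^{-2}f^2$ gives $|\na f|\le C\kappa^{-2}$ in $\mathcal C'$.

Finally, $D^2A(0)$ is a constant tensor times $f(0)$, plus the principal value of $D^2\K*f$ at $0$. The kernel $D^2\K$ has mean zero on spheres. Splitting the integral at the radii $\kappa^3/2$ and $1/2$, we get
$$
|D^2A(1,0)|\le C\big(\kappa+\kappa^{2\gamma}\log(2/\kappa)\big)\le C\kappa^\gamma .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
Choose $q'\in(\max(q,1),q_p)$ close to $q_p$. Then there is $\alpha$ with
$$
\max\Big(q'-1,\frac12\Big)<\alpha<\frac{q'p}{3(p-1)}.
$$
For $j\ge2$ let $V_j=2^j$, $x_j=V_je_1$, $m_j=V_j^{-q'}$ and $r_j=V_j^{-\alpha}$. Define
$$
f_{in}=\mathbf 1_{B_1}+\sum_jm_jr_j^{-3}\mathbf 1_{B_{r_j}(x_j)}.
$$
This function is in $L^p$ and has a moment of order $q$. Moreover $t_j:=r_j^2V_j\to0$ and $m_jV_j/r_j\to\infty$.

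Suppose that a solution satisfies $f\le C/t$ or $f\in L^1(0,T,L^\infty)$. In both cases $\|a[f]\|_{L^\infty}\le C\|f\|_{L^\infty}^{1/3}$ is integrable in time, so $\rho(t_j,x_j)\le1$ for large $j$. Fix $k$ large. For $t\le t_j$, \eqref{masscomp} gives
$$
U_k[f(t)](x_j,1)\approx m_j,\qquad U_1[f(t)](x_j,1)\le C/V_j .
$$
Let $\phi$ be smooth, equal to $|v-x_j|^2$ in $B_1(x_j)$, positive elsewhere, and equal to $|v-x_j|^{-k}$ outside $B_2(x_j)$. The integrand in \eqref{weak} vanishes when both $v$ and $w$ are in $B_1(x_j)$. Otherwise it is at most $Cff_*(\vartheta+\vartheta_*)/|z|$, with $\vartheta=(1+|v-x_j|)^{-k}$. Since $\vartheta\le C\phi$ outside $B_{1/2}(x_j)$, the function $y=\int f\phi$ satisfies
$$
y'\le C\|a[f]\|_{L^\infty}\,y+Cm_j/V_j,\qquad y(0)\le Cm_jr_j^2 .
$$
So $y\le Cm_jr_j^2$ on $[0,t_j]$. By Chebyshev's inequality, $B_{Cr_j}(x_j)$ then keeps a mass of at least $cm_j$, and $\|f(t)\|_{L^\infty}\ge cm_jr_j^{-3}$ for $t\le t_j$. This contradicts both assumptions, because $t_jm_jr_j^{-3}\to\infty$.
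\end{proof}

\section{Construction of the weight}\label{weight}

The number $\kappa$ need not be small everywhere. We show that the points where it is not small are sparse enough to be absorbed in a weight. In this section $n$ is an integer, $t_n=8^{-n}T_0$ and $\ell_n=\ell(t_n,\cdot)$. By \eqref{ell}, $\ell_n/3\le\ell_{n+1}\le\ell_n/2$.

For $\delta>0$ let $E_n=\{y:\kappa(t_n,y)\ge\delta\}$. A \emph{chain} consists of integers $0\le m_1<\dots<m_k<n$ and points $y_i\in E_{m_i}$. Its jumps $h_i$, $i<k$, and its cost $\Hh$ are
$$
h_i:=\log_2\Big(1+\frac{|y_{i+1}-y_i|}{\ell_{m_i}(y_i)}\Big),\qquad\Hh:=\sum_{i<k}h_i .
$$

\begin{lemma}\label{chain}
Given $\delta,\varepsilon\in(0,1)$, there are $\eta_0>0$ and $C$, depending only on $\Phi,\delta,\varepsilon$, with the following property. If \eqref{H} holds with $\eta\le\eta_0$, then every chain satisfies
$$
k\le\varepsilon(4\Hh+n)+C .
$$
\end{lemma}
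\begin{proof}
Fix $1\le H<H'$. Call a jump \emph{long} if $h_j>H'$, and \emph{medium} if $H<h_j\le H'$. Let $\Hh_{\rm med}$ be the sum of the medium jumps. The long jumps cut the chain into at most $1+\Hh/H'$ blocks. Discard an index $i$ if $0\le j-i<2h_j$ for some medium jump $h_j$. This removes at most $3\Hh_{\rm med}$ indices.

Consider a block with indices $i_0,\dots,i_1$, and put $y=y_{i_1}$. Let $i$ be an index of the block that was not discarded. Set $r=\ell_{m_i}(y_i)$ and $D=\max_{i\le j\le i_1}|y_j-y_i|$. For $i\le j<i_1$ we have $2^{h_j}\le2^H+2^{(j-i)/2}$ and, by \eqref{ell}, $\ell_{m_j}(y_j)\le2^{-(j-i)}\sqrt{r(r+D)}$. Summing the lengths of the jumps gives $D\le6\cdot2^H\sqrt{r(r+D)}$, and so $D\le C4^Hr$. By \eqref{comp}, $\kappa(t_{m_i},y)\ge c_H\delta$.

For every $R>0$ we have $U(y,R/2)-U(y,R)\ge\frac12R^2U_3(y,R)$. With $R=\ell_{m_i}(y)$ this becomes
$$
U\big(y,\tfrac12\ell_{m_i}(y)\big)\ge\big(1+\tfrac12c_H\delta\big)\,U\big(y,\ell_{m_i}(y)\big).
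$$
The intervals $(\frac12\ell_m(y),\ell_m(y))$ are disjoint. Let $k'$ be the number of indices left in the block, and let $n'=m_{i_1}-m_{i_0}+1$. Then \eqref{H} gives
$$
\big(1+\tfrac12c_H\delta\big)^{k'}\le\Phi(3^{n'})\,3^{\eta n'}.
$$
Since $\log\Phi(3^{n'})=o(n')$, there are $\eta_H>0$ and $C_H\ge1$, independent of $H'$, such that $k'\le\varepsilon n'+C_H$ if $\eta\le\eta_H$. The numbers $n'$ of the different blocks add up to at most $n$. Hence
$$
k\le3\Hh_{\rm med}+\varepsilon n+C_H(1+\Hh/H').
$$

Now set $H_0=1$ and $H_{j+1}=H_j+C_{H_j}/\varepsilon$. Among the first $\lceil1/\varepsilon\rceil$ pairs $(H,H')=(H_j,H_{j+1})$, at least one has $\Hh_{\rm med}\le\varepsilon\Hh$. That pair gives the claim, with $\eta_0$ the smallest of the corresponding $\eta_{H_j}$.
\end{proof}

\begin{prop}\label{W}
Given $\delta_0\in(0,1)$ and $L\ge1$, there is $\eta_0>0$, depending only on $\Phi,\delta_0,L$, with the following property. If \eqref{H} holds with $\eta\le\eta_0$, there are functions $1=W_0\le W_1\le\cdots$ on $\R^3$ such that:
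\begin{enumerate}
\item[(a)] $W_n\in A_1$ and $|\na\log W_n|\le C/\ell_n$, with universal constants;
\item[(b)] $W_{n+1}(x)\ge LW_n(x)$ whenever $\kappa(t,x)\ge\delta_0$ for some $t\in[t_{n+1},t_n]$;
\item[(c)] $W_n\le C't_n^{-1/2}$, with $C'$ independent of $n$.
\end{enumerate}
\end{prop}
\begin{proof}
By \eqref{comp} we can choose $\delta=c\delta_0$ so that, in the situation of (b), the ball of radius $\ell_n(x)$ around $x$ lies in $E_n$. Define
$$
W_{n+1}(x)=W_n(x)+L'\int_{E_n}W_n(y)\,p_n(x,y)^{5/2}\frac{dy}{\ell_n(y)^3},\qquad p_n(x,y):=\frac{\ell_n(y)}{\ell_n(y)+|x-y|}.
$$
Then $W_n$ is a superposition of the constant $1$ and of the functions $p_m(\cdot,y)^{5/2}$, $m<n$. Each of these satisfies (a), because $\ell_m(y)+|x-y|\ge\ell_n(x)$. So (a) holds. By (a), $W_n$ is comparable to $W_n(x)$ on the ball above, and (b) holds with $L'=CL$.

For (c) we first show that
\begin{align}\label{count}
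\int_{E_n}p_n(x,y)^2\frac{dy}{\ell_n(y)^3}\le C_\delta .
\end{align}
Write $\ell_y=\ell_n(y)$. By H\"older's inequality, $t_n\ell_yU_4(y,\ell_y)\ge\kappa(t_n,y)^{3/2}\ge\delta^{3/2}$ on $E_n$. Since $\ell_n$ is $\frac12$-Lipschitz, the left-hand side of \eqref{count} is at most
$$
C_\delta t_n\iint\frac{dy\,df_{in}(w)}{(\ell_x+|x-y|)^2(\ell_w+|y-w|)^4}\le C_\delta t_n\int\frac{df_{in}(w)}{\ell_w(\ell_x+|x-w|)^2}.
$$
By \eqref{ell}, $\ell_x^2\le2\ell_w(\ell_x+|x-w|)$. So the last expression is at most $C_\delta t_nU(x,\ell_x)/\ell_x^2=C_\delta$.

Iterating the definition writes $W_n(x)$ as a sum, over the $2^n$ subsets $\{m_1<\dots<m_k\}$ of $\{0,\dots,n-1\}$, of integrals over chains. With $y_{k+1}=x$, the integrand is
$$
(L')^k\prod_{i\le k}\frac{p_{m_i}(y_{i+1},y_i)^{5/2}}{\ell_{m_i}(y_i)^3}\le(L')^k\,2^{-\Hh/2}\prod_{i\le k}\frac{p_{m_i}(y_{i+1},y_i)^2}{\ell_{m_i}(y_i)^3}.
$$
Apply Lemma \ref{chain} with $\varepsilon$ so small that $(L'C_\delta)^{8\varepsilon}\le2$, where $C_\delta\ge1$ is the constant in \eqref{count}. Then $(L'C_\delta)^k2^{-\Hh/2}\le C2^{n/8}$ for every chain. Integrating successively in $y_1,\dots,y_k$ with \eqref{count} gives $W_n\le C2^{9n/8}$. This implies (c).
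\end{proof}

\section{The contraction argument}\label{contraction}

\begin{proof}[Proof of Theorem \ref{main}]
The bound $f\le C/t$ is part of Proposition \ref{pointwise}. Let $f,g$ be two solutions with datum $f_{in}$, and let $T_0$ be the smaller of the two times given by that proposition. Set
$$
h=f-g,\qquad A=A[f],\qquad\bar a=a[f+g].
$$

\smallskip
\emph{Step 1: the norm.} Equation \eqref{landau} can be written as $\partial_tf=D^2:\mathbb T(f)$, where
$$
\mathbb T(f):=A[f]f+2\na a[f]\otimes\na a[f]-|\na a[f]|^2\Id .
$$
By \eqref{H2}, $U(x,\ell)\le C\ell^{-1/2}$ for $t\le T_0$. Hence $\ell^2/t\le Ct^{-1/5}$, and the same bound is clear for $T_0\le t\le T$. From \eqref{bounds} and $\int|\na a[f]|^2=\int f\,a[f]$ we get $\|\mathbb T(f)\|_{L^2}\le Ct^{-7/10}$. Therefore
\begin{align}\label{sigma}
h(t)=D^2:\Sigma(t),\qquad\Sigma(t):=\int_0^t\big(\mathbb T(f)-\mathbb T(g)\big)ds,\qquad\|\Sigma(t)\|_{L^2}^2\le Ct^{3/5}.
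\end{align}

Let $\nu\in(0,\frac12]$, $\delta_0$ and $L$ be parameters, and let $W_n$ be given by Proposition \ref{W}. For $t=8^{-\tau}t_n$ with $0\le\tau\le1$, define
$$
\sigma(t,v):=\big(W_n^{1-\tau}W_{n+1}^\tau\big)^{-\nu}.
$$
For $t\ge T_0$ set $\sigma=1$. Then $ct^{1/4}\le\sigma\le1$, $|\na\log\sigma|\le C\nu/\ell$ and $\partial_t\sigma\ge0$. For $t<T_0$ we also have
\begin{align}\label{gain}
t\,\partial_t\log\sigma\ge\nu\,\frac{\log L}{\log8}\qquad\text{where }\kappa\ge\delta_0 .
\end{align}

Both $1/\sigma$ and $\ell^2/\sigma$ are $A_1$ weights in $v$, with universal constants. Indeed, H\"older's inequality shows that $\sigma^{-2}\in A_1$. Also
$$
\ell(t,v)^2\approx t\int\frac{df_{in}(w)}{\ell(t,w)+|v-w|},
$$
and the square of the integrand is in $A_1$ uniformly in $w$. So $\ell^4\in A_1$ by Minkowski's inequality, and Cauchy--Schwarz gives the claim.

Let $\mathcal X$ be the closure in $L^2$ of the Hessians of test functions, and define
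$$
\N(t):=\max_{Y\in\mathcal X}\int\big(2\Sigma:Y-\sigma|Y|^2\big).
$$
From now on $Y$ is the maximizer and $\theta=\tr Y$. Then
$$
h=D^2:(\sigma Y),\qquad\N=\int\sigma|Y|^2\le\int|\Sigma|^2/\sigma,
$$
and $\partial_kY_{ij}$ is symmetric in all three indices. The function $\N$ is locally Lipschitz on $(0,T]$, and for a.e. $t$
\begin{align*}
\frac12\N'+\frac12\int\partial_t\sigma|Y|^2&=\int(A:Y)h+\int g\,A[h]:Y+\int(2Y-\theta\Id)\na\bar a\cdot\na a[h]\\
&=:I_1+I_2+I_3 .
\end{align*}
Since $h\in L^1\cap L^\infty$, we have $\na a[h]\in L^2$. Interior elliptic estimates for $D^2:(\sigma Y)=-\Delta a[h]$ on the balls $B_{\ell(t,x)}(x)$ give $\ell\na Y\in L^2$. Together with \eqref{bounds}, this justifies the integrations by parts below.

\smallskip
\emph{Step 2: the energy estimate.} Let $t<T_0$. The constants in this step depend only on $K$. The tensors $\partial_kY_{ij}$ and $\partial_kA_{ij}$ are both fully symmetric. Hence
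$$
Y:D^2(A:Y)=Y_{ij}\dive(A\na Y_{ij})-\tfrac12\na a[f]\cdot\na|Y|^2+\partial_kA_{ij}\,\partial_k(Y^2)_{ij}+\partial_{ij}A_{kl}\,Y_{ij}Y_{kl}.
$$
We multiply by $\sigma$ and integrate the first three terms by parts. Using only $A\ge0$ and \eqref{bounds}, we get
$$
I_1\le C\int\sigma|Y|^2\big(|D^2A|+|\na A||\na\log\sigma|+a[f]|\na\log\sigma|^2\big)\le\frac Ct\int\sigma|Y|^2(\kappa^\gamma+\nu).
$$

The matrix $A[h]=-D^2\Delta^{-2}D^2:(\sigma Y)$ is obtained from $\sigma Y$ by Riesz transforms. Lemma \ref{riesz} gives $\int|A[h]|^2/\sigma\le C\N$, and so
$$
I_2\le C\N^{1/2}\Big(\int\sigma g^2|Y|^2\Big)^{1/2}\le\frac\N{16t}+\frac Ct\int\sigma\kappa^\gamma|Y|^2 .
$$

For $I_3$, write $a[h]=\psi-\sigma\theta$. Since $\dive Y=\na\theta$, we have
$$
\Delta\psi=\dive\big((\theta\Id-Y)\na\sigma\big).
$$
Lemma \ref{riesz} with the weight $\ell^2/\sigma$ gives
$$
\int|\na\psi|^2\frac{\ell^2}\sigma\le C\int|Y|^2|\na\sigma|^2\frac{\ell^2}\sigma\le C\nu^2\N .
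$$
As $|\na\bar a|\le C\ell/t$, the contribution of $\psi$ to $I_3$ is at most $C\nu\N/t$. The contribution of $-\sigma\theta$ is
$$
\int\sigma\theta\big(\na\theta\cdot\na\bar a+(2Y-\theta\Id):D^2\bar a\big)=\int\Big(\sigma\theta\,(2Y-\theta\Id):D^2\bar a-\tfrac12\theta^2\dive(\sigma\na\bar a)\Big).
$$
It obeys the same bound as $I_1$. Altogether, for some $C_1=C_1(K)$,
$$
t\,\N'\le\int\sigma|Y|^2\Big(\frac18+C_1\nu+C_1\kappa^\gamma-t\,\partial_t\log\sigma\Big).
$$

\smallskip
\emph{Step 3: conclusion.} Choose $\nu$ and $\delta_0$ so that $C_1\nu\le\frac1{16}$ and $C_1\delta_0^\gamma\le\frac1{16}$. Then choose $L$ with $\nu\log L\ge C_1\log8$. These choices depend only on $K$. They determine $\eta_0$ in Proposition \ref{W}, and we set $\eta=\min(\eta_0,\frac14)$, which depends only on $\Phi$.

By \eqref{gain} and $\kappa\le1$, we get $t\N'\le\N/4$. For $0<s<t\le T_0$, \eqref{sigma} then gives
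$$
\N(t)\le\Big(\frac ts\Big)^{1/4}\N(s)\le Cs^{-1/4}\,s^{-1/4}\,s^{3/5}=Cs^{1/10}.
$$
Letting $s\to0$ shows that $\N=0$ on $(0,T_0]$. On $[T_0,T]$ the computation of Step 2, with $\sigma=1$, gives $\N'\le C\N$. Hence $\N\equiv0$, and $f=g$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
A dyadic decomposition shows that, for $r\le R$,
\begin{align}\label{dyadic}
U(x,r)\le2U(x,R)+C\Big(1+\log\frac Rr\Big)\sup_{r\le s\le R}\frac{f_{in}(B_s(x))}s .
\end{align}

In case (ii), for $R\le\jb x/2$ the supremum is at most $C/\jb x$, while $U(x,R)\ge c/\jb x$. So \eqref{H} holds with $\Phi(s)=C(1+\log s)$ and $\eta=0$.

Case (i) reduces to (ii). Indeed, by H\"older's inequality,
$$
\int\big(\jb vf_{in}\big)^{3/2}\le\Big(\int f_{in}^p\Big)^{\frac1{2(p-1)}}\Big(\int f_{in}\jb v^{q_p}\Big)^{\frac{p-3/2}{p-1}}.
$$

In case (iii), $f_{in}$ is a superposition of bounded translates of the measures $s^{-\beta}ds$ on the segments $\{s\omega:0\le s\le1\}$, $\omega\in\mathbb S^2$. Condition \eqref{H} is linear in $f_{in}$, and bounded translations only change $r_0$. So it suffices to treat one segment. Let $\beta\le1/4$ and $R\le\jb x/2$. If $|x|\ge4$, the supremum in \eqref{dyadic} vanishes. If $|x|\le4$, it is at most $C(r+|x|)^{-\beta}$, while $U(x,R)\ge c(R+|x|)^{-\beta}$. Thus \eqref{H} holds with the exponent $\beta$ and with $\Phi(s)=C(1+\log s)$, for a universal $C$. We take for $\beta_0$ the number $\eta$ that Theorem \ref{main} associates with this $\Phi$.
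\end{proof}

\begin{thebibliography}{99}

\bibitem{ABDL} R. Alonso, V. Bagland, L. Desvillettes, B. Lods, \emph{A priori estimates for solutions to Landau equation under Prodi--Serrin like criteria}, arXiv:2306.15729.

\bibitem{CG} J.-L. Chern, M. P. Gualdani, \emph{Uniqueness of higher integrable solution to the Landau equation with Coulomb interactions}, arXiv:1910.06216.

\bibitem{CF} R. Coifman, C. Fefferman, \emph{Weighted norm inequalities for maximal functions and singular integrals}, Studia Math. 51 (1974).

\bibitem{Des} L. Desvillettes, \emph{Entropy dissipation estimates for the Landau equation in the Coulomb case and applications}, J. Funct. Anal. 269 (2015).

\bibitem{DGGL} L. Desvillettes, W. Golding, M. P. Gualdani, A. Loher, \emph{Production of the Fisher information for the Landau--Coulomb equation with $L^1$ initial data}, arXiv:2410.10765.

\bibitem{F} N. Fournier, \emph{Uniqueness of bounded solutions for the homogeneous Landau equation with a Coulomb potential}, Comm. Math. Phys. 299 (2010).

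\bibitem{GGL} W. Golding, M. P. Gualdani, A. Loher, \emph{Global smooth solutions to the Landau--Coulomb equation in $L^{3/2}$}, arXiv:2401.06939.

\bibitem{GL} W. Golding, A. Loher, \emph{Local-in-time strong solutions of the homogeneous Landau--Coulomb equation with $L^p$ initial datum}, arXiv:2308.10288.

\bibitem{GKS} P. Gressman, J. Krieger, R. Strain, \emph{A non-local inequality and global existence}, Adv. Math. 230 (2012).

\bibitem{GSun} M. P. Gualdani, W. Sun, \emph{Uniqueness for the homogeneous Landau--Coulomb equation in $L^{3/2}$}, arXiv:2512.20899.

\bibitem{GS} N. Guillen, L. Silvestre, \emph{The Landau equation does not blow up}, arXiv:2311.09420.

\bibitem{HJL} L.-B. He, J. Ji, Y. Luo, \emph{Existence, uniqueness and smoothing estimates for spatially homogeneous Landau--Coulomb equation in $H^{-1/2}$ space with polynomial tail}, arXiv:2412.07287.

\bibitem{Ji} S. Ji, \emph{Dissipation estimates of the Fisher information for the Landau equation}, arXiv:2410.09035.

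\bibitem{Ta} C. Tabary, \emph{Weak-strong uniqueness for the Landau equation by a relative entropy method}, arXiv:2505.21120.

\bibitem{Tr} M. Troisi, \emph{Teoremi di inclusione per spazi di Sobolev non isotropi}, Ricerche Mat. 18 (1969).

\bibitem{Vil} C. Villani, \emph{On a new class of weak solutions to the spatially homogeneous Boltzmann and Landau equations}, Arch. Rational Mech. Anal. 143 (1998).

\bibitem{Xu} L. Xu, \emph{Macroscopic $L^\infty$ bounds for the homogeneous Landau--Coulomb equation}, arXiv:2611.17000.

\end{thebibliography}

\end{document}
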